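# Deeply virtual Compton scattering to all orders in kinematic twist

Claude

*Autonomous unpublished manuscript*

**Abstract**

We sum the finite-$t$ and target mass corrections to deeply virtual Compton scattering to all powers of the hard scale. The summation covers all photon helicities, the vector and axial sectors, and any target spin. These amplitudes were previously known through twist six. We show that two of the four special conformal Ward identities survive for a real photon, and solve them for nonzero anomalous dimension. The whole tower of corrections to a twist-two operator is thereby fixed by three constants. We compute these at leading order in $\alpha_s$ and obtain closed formulae in terms of conformal moments and of double distributions. Their expansion reproduces the twist-six results. For each partial wave that generates an infinite series, the expansion in $1/({\cal Q}^2+t)$ diverges for $-t>{\cal Q}^2/2$, while the resummed amplitude is regular for all $-t<{\cal Q}^2$.

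## 1 Introduction

Generalized parton distributions (GPDs) [1] relate the longitudinal momentum of a parton to its transverse position. Most of what is known about them comes from deeply virtual Compton scattering (DVCS). The spatial resolution of this process is set by the momentum transfer $t$, and in fixed target experiments neither $-t$ nor the squared nucleon mass is small compared with the photon virtuality ${\cal Q}^2$. One therefore needs the power corrections in these two scales. They are called kinematic, since they contain no nonperturbative input beyond the twist-two GPDs. Their forward counterparts were summed long ago [2].

Belitsky, Müller and Kirchner [3] gave the leptoproduction cross section for all polarizations to twist-three accuracy. They pointed out that the resummation of trace terms of twist-two operators [4] misses a part of the mass corrections, which is hidden in quark-gluon operators reducible to total derivatives. They concluded that the problem has to be treated order by order.

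Braun and Manashov [5] isolated these operators at twist four, which led to the amplitudes of Ref. [6]. Braun, Ji and Manashov then identified the kinematic terms with the conformal descendants of twist-two operators, and constructed the corresponding operator product expansion (OPE) in coordinate space to all twists [7]. From it they extracted the helicity amplitudes through twist six, for a scalar target [8] and for the nucleon [9]. To our knowledge this is the highest accuracy reached so far; see also the review [10]. The cross section is known exactly in terms of the helicity amplitudes [11], so these amplitudes are the only place where a kinematic expansion is still made.

Here we remove that expansion. We keep the definition of kinematic terms of Ref. [7], but solve the conformal constraints directly in momentum space. Such Ward identities are well studied for correlation functions [12, 13]. For massless external particles they generally acquire a collinear anomaly [14]. Our starting observation is that the components along the momentum and the polarization of the real photon are free of it, and that they suffice to determine the amplitude.

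Section 2 fixes the notation and states the input. In section 3 we derive and solve the on-shell Ward identities. Section 4 contains the main results, Eqs. (29) and (34). In section 5 we project them on partial waves, compare with Ref. [9], and find the radius of convergence of the twist expansion.

## 2 DVCS amplitude in the kinematic approximation

Consider $\gamma^*(q)+h(P_1)\to\gamma(k)+h(P_2)$, with $P=P_1+P_2$, $\Delta=P_2-P_1=q-k$, $t=\Delta^2$ and $q^2=-{\cal Q}^2$. We take one massless quark flavor of unit charge; a sum over flavors weighted with squared charges is understood. The hadronic tensor is

$$
T^{\mu\nu}=i\int d^4x\,e^{ik\cdot x}\langle P_2|T\,j^\nu(x)j^\mu(0)|P_1\rangle .\tag{1}
$$

For $k^2=0$ we set

$$
s=k\cdot\Delta=-\frac{{\cal Q}^2+t}{2},\qquad n=\frac ks,\qquad a=\frac{t}{2s}=\frac{-t}{{\cal Q}^2+t},\qquad \xi=-\frac1{n\cdot P}.\tag{2}
$$

Let $\varepsilon,\bar\varepsilon$ be null vectors orthogonal to $k$ and $\Delta$, with $\varepsilon\cdot\bar\varepsilon=1$. The two choices of $\varepsilon$ are the two helicities of the real photon. We label them by $\lambda=\pm1$, where $\not\!\varepsilon\not\!k\gamma_5=\lambda\not\!\varepsilon\not\!k$. Current conservation gives

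$$
T^\mu(\varepsilon)\equiv T^{\mu\nu}\varepsilon_\nu={\cal T}_0\,\varepsilon^\mu+{\cal T}_1\,[\Delta-(s+t)n]^\mu+{\cal T}_2\,\bar\varepsilon^\mu .\tag{3}
$$

In the notation of Ref. [9], ${\cal T}_0=-{\cal A}^{\pm\pm}$, ${\cal T}_1={\cal A}^{0\pm}/{\cal Q}$ and ${\cal T}_2={\cal A}^{\mp\pm}$.

For a light-like vector $y$, the twist-two matrix element is given by a double distribution (DD),

$$
\langle P_2|\bar\psi(z_1y)\not\!y\,\psi(z_2y)|P_1\rangle=\int d\beta\,d\alpha\;y\cdot V(\beta,\alpha)\,e^{iy\cdot[z_1(\Delta-\ell)+z_2\ell]},\qquad \ell=\frac{1+\alpha}2\Delta-\frac\beta2P .\tag{4}
$$

The replacement $\not\!y\to\not\!y\gamma_5$ defines $\widetilde V$. For the nucleon, $V^\mu$ is the sum of the DDs of $H$ and $E$, multiplied by their Dirac bilinears, and of the D-term [15], which is proportional to $\Delta^\mu$. Likewise $\widetilde V^\mu$ contains $\widetilde H$ and $\widetilde E$. Charge conjugation selects the combination

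$$
U(\beta,\alpha)=\tfrac12\big[V(\beta,\alpha)-V(-\beta,-\alpha)\big]+\tfrac\lambda2\big[\widetilde V(\beta,\alpha)+\widetilde V(-\beta,-\alpha)\big].
$$

The matrix element of the conformal operator of spin $N\ge1$ is a harmonic polynomial $O_N(y)$ of degree $N$. It is fixed by its values at $y^2=0$,

$$
O_N(y)=\rho_N\int d\beta\,d\alpha\;y\cdot U\,(y\cdot\Delta)^{N-1}C^{3/2}_{N-1}\Big(1-\frac{2y\cdot\ell}{y\cdot\Delta}\Big),\qquad \rho_N=\frac{2(2N+1)}{\cal N},\quad {\cal N}=N(N+1).\tag{5}
$$

Even and odd $N$ correspond to vector and axial operators, respectively. The target mass enters only through $O_N$.

Following Ref. [7], the kinematic approximation retains these operators and all their total derivatives, with the coefficients dictated by conformal symmetry. The operator is assigned the dimension $D=N+2+2g$, and leading order (LO) in $\alpha_s$ is the limit $g\to0$. We first take $0<g<1$. Since harmonic polynomials are spanned by $(z\cdot y)^N$ with complex $z^2=0$, we may assume that $O_N$ has this form. We use two properties of the conformal OPE [7].

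**(i)** The coefficient of each operator is conserved in both currents. It transforms as their correlation function with the shadow operator, of spin $N$ and dimension $4-D$. In momentum space this means [12], for any vector $b$,

$$
(K_b^k+K_b^\Delta)\,T^{\mu\nu}=0,\tag{6}
$$

$$
\begin{aligned}
K_b^kT^{\mu\nu}&=\big[(k\cdot\partial_k+1)\,b\cdot\partial_k-\tfrac12b\cdot k\,\partial_k^2\big]T^{\mu\nu}+(\partial_k^\nu b_\sigma-b^\nu\partial_{k\sigma})T^{\mu\sigma},\\
K_b^\Delta&=(\Delta\cdot\partial_\Delta+D)\,b\cdot\partial_\Delta-\tfrac12b\cdot\Delta\,\partial_\Delta^2+(z\cdot\partial_\Delta)(b\cdot\partial_z)-b\cdot z\;\partial_\Delta\cdot\partial_z .
\end{aligned}
$$

The current at the origin does not contribute to Eq. (6).

**(ii)** In coordinate space the coefficient is a finite sum of terms

$$
(-x^2)^{g+i_1}\int_0^1du\,u^{g+i_2}\bar u^{g+i_3}e^{iu\Delta\cdot x}\,\Phi(u\bar u\,x^2t),\qquad \bar u=1-u,\tag{7}
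$$

multiplied by polynomials in $x$ and $\Delta$. Here $i_{1,2,3}$ are integers and $\Phi$ is entire. This form comes from the Feynman parametrization of the three-point function and holds for either parity.

Lorentz invariance and dimensional analysis imply that the contribution of $O_N$ has the form

$$
{\cal T}_h=\sum_{m,l\ge0}f^h_{ml}\;t^l\,s^{-1-\nu}\,(\varepsilon\cdot\partial)^h(\Delta\cdot\partial)^mO_N(n),\qquad \nu=m+l+g-\delta_{h0}.\tag{8}
$$

The derivatives act on the argument of $O_N$, and the phase of $s^{-g}$ is absorbed in the numbers $f^h_{ml}$. The term $(m,l)$ has twist $2+h+2(m+l)$. Our task is to find all $f^h_{ml}$.

## 3 Ward identities for a real photon

### 3.1 The on-shell limit

One cannot simply put $k^2=0$ in Eq. (6), because $K_b^k$ turns $k^2\ln k^2$ into a term that does not vanish on shell. We first establish the behavior of the tensor near this point.

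The Fourier transform of Eq. (7) contains $(\bar uk^2+uq^2-u\bar ut)^{-g-i}$ with integer $i$. After expansion in $t$, the $u$-integrals are Gauss hypergeometric functions. Their exponents at $k^2=0$ are integers independent of $g$. Hence $T^{\mu\nu}$ is a Laurent series in $k^2$ plus $\ln k^2$ times a Taylor series. The order of a possible pole is bounded, since in this expansion each power of $t$ brings at most one more denominator and at least one factor of $u$.

Suppress the index $\mu$ and let the most singular term be $\Lambda(k^2)A^\nu$. Here $\Lambda=(k^2)^{-p}$ with $p\ge1$, or $\Lambda=\ln k^2$, which we count as $p=0$. The operator $K_b^\Delta$ does not enhance the singularity, whereas

$$
K_b^k(\Lambda A^\nu)=2\,b\cdot k\;k^2\Lambda''A^\nu+2\Lambda'\,(k^\nu\,b\cdot A-b^\nu\,k\cdot A)+{\cal O}(\Lambda).
$$

We have $k^2\Lambda''=-(p+1)\Lambda'$, and $k\cdot A=0$ at $k^2=0$ by current conservation. Thus Eq. (6) requires

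$$
(p+1)\,b\cdot k\,A^\nu=k^\nu\,b\cdot A\qquad\text{at }k^2=0.
$$

It follows that $A^\nu\propto k^\nu$ and $pA^\nu=0$. So there are no poles, and the logarithm is proportional to $k^\nu$. The helicity amplitudes are therefore finite at every twist. For a scalar target at LO this was shown by direct calculation in Ref. [8].

Now fix a null vector $\varepsilon$, restrict $k$ to $\varepsilon\cdot k=0$, put $b=\varepsilon$, and contract Eq. (6) with $\varepsilon_\nu$:

$$
\big[\varepsilon\cdot\partial_k\,(k\cdot\partial_k+1)+K^\Delta_\varepsilon\big]T^\mu(\varepsilon)=0.\tag{9}
$$

On this hyperplane the nonanalytic part of $T^\mu(\varepsilon)$ is ${\cal O}(k^2\ln k^2)$. Both $\varepsilon\cdot\partial_k$ and $k\cdot\partial_k$ preserve this property. Consequently Eq. (9) holds at $k^2=0$ without an anomaly.

On shell, $k$ and $\varepsilon$ span a plane $\Pi$ in which all scalar products vanish. Every $b\in\Pi$ may replace $\varepsilon$ in Eq. (9). Current conservation gives $T^\mu(b)=(k\wedge b)\,\hat T^\mu(k)$, where $k\wedge b$ is the area form on $\Pi$. Since $b\cdot\partial_k$ annihilates $k\wedge b$, we arrive at

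$$
\big[b\cdot\partial_k\,(k\cdot\partial_k+2)+K_b^\Delta\big]\hat T^\mu=0\qquad\text{for all }k,b\in\Pi .\tag{10}
$$

### 3.2 Equations for the helicity amplitudes

Introduce

$$
X=z\cdot\Delta,\quad Y=z\cdot n,\quad Z=z\cdot\varepsilon,\quad \omega=XY-\tfrac12tY^2,\quad \theta=s\partial_s,
$$

and write ${\cal T}_h=Z^hF_h(X,Y,t,s)$. The condition $z^2=0$ gives $Z^2\bar\varepsilon=Z[z-Y\Delta-(X-tY)n]+\omega\varepsilon$. Then Eq. (3) becomes $T^\mu=C_zz^\mu+C_\Delta\Delta^\mu+C_nn^\mu+C_\varepsilon\varepsilon^\mu$, with

$$
\begin{aligned}
C_z&=ZF_2,& C_\Delta&=Z(F_1-YF_2),\\
C_n&=-Z[(s+t)F_1+(X-tY)F_2],\qquad& C_\varepsilon&=F_0+\omega F_2 .
\end{aligned}\tag{11}
$$

We evaluate Eq. (10) at a given point, and use the vectors $n,\varepsilon$ of that point as a fixed basis of $\Pi$.

**Derivatives in $k$.** Put $k=s(n+c\varepsilon)$, so that $T^\mu\propto s\hat T^\mu$. The dependence on $c$ enters through $n\to n+c\varepsilon$ and $Y\to Y+cZ$. Acting on $T^\mu$ at $c=0$, the first term in Eq. (10) becomes

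$$
s^{-1}(\theta+1)\partial_c\quad\text{for }b=\varepsilon,\qquad s^{-1}(\theta^2-1)\quad\text{for }b=n.\tag{12}
$$

**Derivatives in $\Delta$.** Scalars depend on $X$, $t$ and the projections $\pi_b=b\cdot\Delta$, $\zeta_b=b\cdot z$ with $b\in\Pi$. Thus $\partial_\Delta=\partial_\pi+z\,\partial_X+2\Delta\,\partial_t$ and $\partial_z=\partial_\zeta+\Delta\,\partial_X$, where the gradients $\partial_\pi,\partial_\zeta$ lie in $\Pi$. With $E=\Delta\cdot\partial_\Delta$,

$$
\begin{aligned}
\tfrac12\partial_\Delta^2&=z\cdot\partial_\pi\,\partial_X+2(E-t\partial_t+2)\partial_t,\\
(z\cdot\partial_\Delta)(b\cdot\partial_z)&=\zeta_b\partial_X+\pi_b(z\cdot\partial_\pi+2X\partial_t)\partial_X,\\
\partial_\Delta\cdot\partial_z&=(z\cdot\partial_\zeta+E+4)\partial_X+2\Delta\cdot\partial_\zeta\,\partial_t .
\end{aligned}
$$

All derivatives in $\pi$ cancel in $K_b^\Delta$, so we may set $\pi_n=1$ and $\pi_\varepsilon=0$. On scalars of degree $N$ in $z$ this leaves $K^\Delta_\varepsilon=Z{\cal P}$ and $K_n^\Delta=Y{\cal P}+{\cal S}$, where

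$$
{\cal P}=(X\partial_X+2g)\partial_X-2\partial_Y\partial_t,\qquad {\cal S}=2(D-1+X\partial_X+t\partial_t)\partial_t .\tag{13}
$$

We claim that the amplitudes obey

$$
s{\cal P}F_h+(\theta+1)\partial_YF_h=I_h,\qquad s(Y{\cal P}+{\cal S})F_h+(\theta^2-1)F_h=0,\tag{14}
$$

$$
I_2=0,\qquad I_1=(\theta+1)F_2,\qquad I_0=(2s+t)(\theta+1)F_1 .\tag{15}
$$

For $h=2,1$ this follows by applying Eqs. (12) and (13) to the scalars $\varepsilon\cdot T=Z^2F_2$ and $n\cdot T=ZF_1-cZ^2F_2$.

For $h=0$ we take the coefficient of $\varepsilon^\mu$ in Eq. (10), in the basis $z,\Delta,n,\varepsilon$. It receives additional terms from

$$
[K_b^\Delta,\Delta^\mu]=b^\mu(E+D)-\pi_b\partial_\pi^\mu-\zeta_b\partial_\zeta^\mu,\qquad [K_b^\Delta,z^\mu]=b^\mu\,z\cdot\partial_\Delta-\zeta_b\partial^\mu_\Delta .
$$

When $\Delta$ varies at fixed $k$, one has $s\propto\pi_n$, $Y=\zeta_n/\pi_n$ and $Z=\zeta_\varepsilon-Y\pi_\varepsilon$. Hence $\partial/\partial\pi_n=\theta-Y\partial_Y$ and $\partial/\partial\pi_\varepsilon=-Y\partial_Z$. Dimensional analysis gives $(E+D)C_\Delta=(1-\theta)C_\Delta$. The two equations are therefore

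$$
\begin{aligned}
&s{\cal P}C_\varepsilon+(\theta+1)\big(\partial_YC_\varepsilon+C_n/Z\big)+s\big[(2Y\theta-Y^2\partial_Y+2X\partial_t)F_2-\theta F_1\big]=0,\\
&s(Y{\cal P}+{\cal S})C_\varepsilon+(\theta^2-1)C_\varepsilon+sY^2F_2=0 .
\end{aligned}\tag{16}
$$

On $F_2$, Eq. (8) gives $X\partial_X+t\partial_t=-\theta-1-g$ and $X\partial_X+Y\partial_Y=N-2$. With these relations,

$$
[{\cal P},\omega]F_2=-(2Y\theta-Y^2\partial_Y+2X\partial_t)F_2,\qquad [Y{\cal P}+{\cal S},\omega]F_2=-Y^2F_2 .
$$

Insert Eq. (11) into Eq. (16) and use Eq. (14) for $h=2$. All terms with $F_2$ cancel, and what remains is Eq. (14) for $h=0$.

### 3.3 General solution

Set $j=m+l$ and $\varkappa=j+g$. We subtract $Y$ times the first equation (14) from the second and insert Eq. (8). This gives

$$
\begin{aligned}
(m+1)(m+2g)f^h_{m+1,l}-2(l+1)f^h_{m,l+1}-\nu f^h_{ml}&=I^h_{ml},\\
2(l+1)(D-1+j)f^h_{m,l+1}+\nu(\nu+2+N-h-m)f^h_{ml}&=-(N-h-m)I^h_{ml},
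\end{aligned}\tag{17}
$$

for $m<N-h$ and $m\le N-h$, respectively. The sources are

$$
I^2_{ml}=0,\qquad I^1_{ml}=-\varkappa f^2_{ml},\qquad I^0_{ml}=-2\varkappa f^1_{ml}-(\varkappa-1)f^1_{m,l-1}.
$$

The second relation raises $l$ and the first raises $m$. So the three numbers $f^h_{00}$ determine all coefficients uniquely.

In terms of Pochhammer symbols, define

$$
B=\frac{(g)_j\,(-1/2)^l}{(D-1)_j\,(2g)_m\,m!\,l!},\qquad u_i=(g+i)_m\,(N+1+g-i)_l .
$$

The solution, with arbitrary constants $c_0,c_1,c_2$, is

$$
\begin{aligned}
f^2_{ml}&=c_2\,Bu_1,\\
f^1_{ml}&=B\,\big[c_1u_0-c_2(\varkappa+1)u_1\big],\\
f^0_{ml}&=B\,\Big[\frac{c_0u_0-2g\varkappa\,c_1u_1}{\varkappa-1}+c_2(1+g)\varkappa\,u_2\Big].
\end{aligned}\tag{18}
$$

To verify it, put $f^{1,2}=B\hat f^{1,2}$ and $f^0=B\hat f^0/(\varkappa-1)$. Then Eq. (17) reads

$$
\begin{aligned}
\hat f^h_{m,l+1}-(N+g+l+1-\delta_{h2})\hat f^h_{ml}&=(N-h-m)\,\sigma_h,\\
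\hat f^h_{m+1,l}-(m+g+\delta_{h2})\hat f^h_{ml}&=(m+g+\varkappa+1+h)\,\sigma_h,
\end{aligned}\tag{19}
$$

with $\sigma_2=0$, $\sigma_1=-\hat f^2_{ml}$ and $\sigma_0=-2\varkappa\hat f^1_{ml}+2l(D-2+j)\hat f^1_{m,l-1}$.

The homogeneous solutions are $u_1$ for $h=2$ and $u_0$ for $h=0,1$. For $h=0,1$ and $\hat f=\varphi(\varkappa)u_i$, write $\varphi_+=\varphi(\varkappa+1)$. The left-hand sides of Eq. (19) are then $u_i$ times

$$
(N-m)(\varphi_+-\varphi)+(\varkappa+1-i)\varphi_+-(\varkappa+1)\varphi\qquad\text{and}\qquad (m+g)(\varphi_+-\varphi)+i\varphi_+ .
$$

They equal the right-hand sides in each of the three cases that occur:

| $h$ | input | source $\sigma_h$ | solution $\hat f^h$ |
|---|---|---|---|
| 1 | $\hat f^2=u_1$ | $-u_1$ | $-(\varkappa+1)u_1$ |
| 0 | $\hat f^1=u_0$ | $-2g\,u_1$ | $-2g\varkappa\,u_1$ |
| 0 | $\hat f^1=-(\varkappa+1)u_1$ | $2(1+g)\varkappa\,u_2$ | $(1+g)\varkappa(\varkappa-1)u_2$ |

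This proves Eq. (18).

## 4 Resummed amplitudes

### 4.1 Vanishing anomalous dimension

For $g\to0$ and $m\ge1$, the ratio $(g)_j/(2g)_m$ tends to $(j-1)!/[2(m-1)!]$. The series with coefficients $Bu_1$ thus becomes $1+\Omega$, where $\Omega=\sum_{j\ge1}\Omega_j$ and

$$
\Omega_j=\frac{(j-1)!}{2\,(N+1)_j}\sum_{m+l=j,\;m\ge1}\frac{(N)_l\,(-a)^l}{(m-1)!\;l!}\Big(\frac{\Delta\cdot\partial}{s}\Big)^m .\tag{20}
$$

Since $(j-1)!/(N+1)_j=\int_0^1du\,u^{j-1}\bar u^N$, both sums are elementary:

$$
\Omega\,O_N(n)=\frac12\int_0^1du\,\Big(\frac{\bar u}{1+ua}\Big)^N\frac{d}{du}O_N\Big(n+\frac{u\Delta}{s}\Big).\tag{21}
$$

An integration by parts gives a second form,

$$
\Omega=\tfrac12\big[(1+a)R-1\big],\qquad R\,O_N(n)=N\int_0^1\frac{du\,\bar u^{N-1}}{(1+ua)^{N+1}}\,O_N\Big(n+\frac{u\Delta}s\Big).\tag{22}
$$

The other series in Eq. (18) have the limits

$$
Bu_0\to1,\qquad \frac{Bu_0}{\varkappa-1}\to-(1+a-\Omega_1),\qquad \frac{g\varkappa Bu_1}{\varkappa-1}\to\Omega_1,\qquad \varkappa Bu_2\to(1+a)\sum_{j\ge1}j(j+1)\Omega_j .\tag{23}
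$$

In the second and third, the terms with $j=1$ survive because $\varkappa-1=g$ there. The last follows by comparing coefficients, with $u_2/u_1\to(m+1)(N-1)_l/(N)_l$ and the identity $(m+1)(N-1)=(j+1)(N+l-1)-l(N+j)$.

It is convenient to normalize by $b_h=-f^h_{00}$, so that

$$
c_0=b_0,\qquad c_1=-(b_1+b_2),\qquad c_2=-b_2 .\tag{24}
$$

### 4.2 Normalization

The constants $b_h$ multiply $O_N$ without divergences. At LO they can therefore be read off from free quarks, for which $\Delta\cdot\partial\,O_N=0$ and the quark-gluon operators vanish.

Take an outgoing quark with momentum $\Delta-\ell$ and an antiquark with momentum $\ell$. Let $\gamma_5v_q=\lambda v_q$, and write $V^\mu=\bar u_q\gamma^\mu v_q$, $w=n\cdot\ell$, $\bar w=1-w$ and $\ell_\varepsilon=\varepsilon\cdot\ell$. The two tree diagrams give

$$
T^\mu(\varepsilon)=-\frac1{2s}\,\bar u_q\Big[\frac{(\not\!\varepsilon\not\!k-2\ell_\varepsilon)\gamma^\mu}{\bar w}+\frac{\gamma^\mu(\not\!\varepsilon\not\!k-2\ell_\varepsilon)}{w}\Big]v_q .
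$$

Hence

$$
{\cal T}_0=-\frac{n\cdot V}w+{\cal O}(1/s),\qquad {\cal T}_1=\frac{\ell_\varepsilon\,n\cdot V}{s\,w\bar w},\qquad {\cal T}_2=\frac{\ell_\varepsilon\,\varepsilon\cdot V}{s\,w\bar w}.\tag{25}
$$

The Dirac equation $\bar u_q(\not\!\!\Delta-\not\!\ell)\not\!\varepsilon\not\!k\,v_q=0$ implies $\varepsilon\cdot V=-\ell_\varepsilon\,n\cdot V/\bar w$. Therefore

$$
O_N(n+c\varepsilon)=\rho_N\frac{n\cdot V}{\bar w}\,\chi_N(w+c\ell_\varepsilon),\qquad \chi_N(w)=\bar w\,C^{3/2}_{N-1}(1-2w).
$$

Comparison of Eqs. (8) and (25) yields three partial wave expansions,

$$
\sum_N\rho_Nb_0\chi_N=\frac{\bar w}w,\qquad \sum_N\rho_Nb_1\chi_N'=-\frac1w,\qquad \sum_N\rho_Nb_2\chi_N''=\frac1{w\bar w}.\tag{26}
$$

The Gegenbauer equation gives $(w^2\chi_N')'=-{\cal N}w\chi_N/\bar w$ and $(w^3\bar w\chi_N'')'=-({\cal N}-2)w^2\chi_N'$. So the three families are orthogonal with the weights $w/\bar w$, $w^2$ and $w^3\bar w$. Their squared norms are $1$, ${\cal N}$ and ${\cal N}({\cal N}-2)$, in units of $1/(2\rho_N)$. Using $\int_0^1\chi_N\,dw=1/2$, $\chi_N(1)=0$ and $\chi_N'(1)=(-1)^N{\cal N}/2$, we find

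$$
b_0=1,\qquad {\cal N}b_1=1,\qquad {\cal N}({\cal N}-2)\,b_2=2+(-1)^N{\cal N}.\tag{27}
$$

We denote $b_2$ by $\kappa_N$ and $b_0+2b_1+2b_2$ by $\eta_N$:

$$
\kappa_N=\begin{cases}\dfrac{{\cal N}+2}{{\cal N}({\cal N}-2)},&N\text{ even},\\[2mm]-\dfrac1{\cal N},&N\text{ odd},\end{cases}\qquad\qquad \eta_N=1+\frac2{\cal N}+2\kappa_N=(-1)^N{\cal N}\kappa_N .\tag{28}
$$

For $N=1$ the constant $b_2$ cancels in the amplitudes, so the value assigned to it is immaterial.

Collecting Eqs. (18)–(28), we obtain the LO amplitudes to all orders in kinematic twist:

$$
\boxed{\begin{aligned}
{\cal T}_0&=-\sum_{N\ge1}\Big[1+a-\eta_N\Omega_1+\kappa_N(1+a)\,s^2\partial_s^2\,\Omega\Big]O_N(n),\\
{\cal T}_1&=-\frac1s\sum_{N\ge1}\Big[\frac1{\cal N}-\kappa_N(1-s\partial_s)\,\Omega\Big]\,\varepsilon\cdot\partial\,O_N(n),\\
{\cal T}_2&=-\frac1s\sum_{N\ge2}\kappa_N\,(1+\Omega)\,(\varepsilon\cdot\partial)^2O_N(n).
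\end{aligned}}\tag{29}
$$

Here $\Omega$ is the single integral (21), $\Omega_1=\Delta\cdot\partial/[2(N+1)s]$, and $\partial_s$ is taken at fixed $n$ and $\Delta$. The spin of the target has not been used.

### 4.3 Amplitudes in terms of double distributions

Already at twist two the sum over $N$ diverges for $|\xi|<1$. As usual, it stands for the convolution with the coefficient function that has the given conformal moments. We now construct this function for Eq. (29).

For a harmonic function $K(\ell)$, let $\langle K\rangle=\int d\beta\,d\alpha\;U\cdot\partial_\ell K$. Its conformal decomposition is

$$
\langle K\rangle=\sum_N\langle K\rangle^{(N)},\qquad \langle K\rangle^{(N)}=\frac{(-1)^{N-1}(N+1)}{(N-1)!}\int_0^1du\,(u\bar u)^N\,O_N(\partial_\ell)K\Big|_{\ell=u\Delta}.\tag{30}
$$

It is enough to check this for $K=\varphi(y\cdot\ell)$ with $y^2=0$ and $y\cdot\Delta=1$, since such functions span the harmonic polynomials. In that case Eq. (30) is the Gegenbauer expansion of $\varphi'$, integrated by parts with the Rodrigues formula

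$$
u\bar u\,C^{3/2}_{N-1}(1-2u)=\frac{N+1}{2(N-1)!}\,\partial_u^{N-1}(u\bar u)^N .
$$

As $O_N$ ranges over all harmonic polynomials, the projections (30) give the Gegenbauer moments of all derivatives of $K$ on the segment $\ell=u\Delta$. They thus fix $K$ up to an irrelevant constant.

We need two kernels. The first gives $\langle\ln n\cdot\ell\rangle^{(N)}=O_N(n)$ directly. For the second, use $O_N(\partial_x)\,(1/x^2)=(-2)^NN!\,O_N(x)/(x^2)^{N+1}$. For $K=2s/(k+\ell)^2$, the integrand of Eq. (30), including the prefactor, becomes

$$
-{\cal N}\,\frac{\bar u^N}{u}\;\frac{O_N(n+u\Delta/s)}{(1+ua)^{N+1}} .
$$

The last fraction depends on $u$ and $s$ only through $u/s$. We apply $s\partial_s$, which acts on it as $-u\partial_u$, and integrate by parts:

$$
\Big\langle\frac{2s\,\ell^2}{[(k+\ell)^2]^2}\Big\rangle^{(N)}={\cal N}\,(R-1)\,O_N(n).\tag{31}
$$

It remains to supply the $N$-dependent factors. Write $\langle K\rangle_f=\sum_Nf_N\langle K\rangle^{(N)}$. Such factors are generated by $SL(2)$-invariant integral operators (Ref. [8], Eqs. (2.26)–(2.30)). In our variables,

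$$
\langle K\rangle_f=\int[d\tau]\,{\sf h}(\varrho)\int d\beta\,d\alpha\;(U\cdot\partial K)(\tau_0\ell+\tau_1\Delta)\qquad\text{if}\qquad f_N=\int[d\tau]\,{\sf h}(\varrho)\,\tau_0^{N-1}.\tag{32}
$$

The measure $[d\tau]=d\tau_1d\tau_2$ covers the triangle $\tau_i\ge0$, $\tau_0+\tau_1+\tau_2=1$, and $\varrho=\tau_1\tau_2/\tau_0$. The weights $1$, $\varrho$ and $\ln(1+\varrho)$ give $1/{\cal N}$, $1/[{\cal N}({\cal N}-2)]$ and $1/{\cal N}^2$, respectively. Hence the weights for the two parts of $U$ are

$$
\begin{array}{c|cccc}
f_N&1/{\cal N}&\kappa_N&\eta_N/{\cal N}&\kappa_N/{\cal N}\\\hline
\text{vector}&1&1+4\varrho&1+4\varrho&2\varrho-\ln(1+\varrho)\\
\text{axial}&1&-1&1&-\ln(1+\varrho)
\end{array}\tag{33}
$$

The pole of $\varrho$ at $\tau_0=0$ is harmless, because the vector part of $U$ integrates to zero.

Define

$$
G_f=\langle\ln n\cdot\ell\rangle_f,\qquad W=\frac a2\,G_\kappa+(1+a)\Big\langle\frac{s\,\ell^2}{(2s\,n\cdot\ell+\ell^2+i0)^2}\Big\rangle_{\kappa/{\cal N}} .
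$$

Here $G_1=\int d\beta\,d\alpha\;n\cdot U/(n\cdot\ell-i0)$ is the handbag integral, and $G_\eta=G_1+2G_{1/{\cal N}}+2G_\kappa$. By Eqs. (22) and (31), the conformal components of $W$ are $\kappa_N\Omega\,O_N$. The term of order $1/s$ in the same two equations gives $\Omega_1$. Thus Eq. (29) sums to

$$
\boxed{\begin{aligned}
{\cal T}_0&=-(1+a)\big[G_1+s^2\partial_s^2W\big]+\frac a2\,G_\eta+\Big\langle\frac{\ell^2}{4s\,(n\cdot\ell)^2}\Big\rangle_{\eta/{\cal N}},\\
{\cal T}_1&=-\frac1s\,\varepsilon\cdot\partial_n\big[G_{1/{\cal N}}-(1-s\partial_s)W\big],\\
{\cal T}_2&=-\frac1s\,(\varepsilon\cdot\partial_n)^2\big[G_\kappa+W\big].
\end{aligned}}\tag{34}
$$

The Feynman prescription $n\cdot\ell\to n\cdot\ell-i0$ is implied throughout.

The entire infinite tower of corrections resides in one function, $W$. There the collinear quark propagator is replaced by the full one, with the virtuality $\ell^2$ of the parton retained. This is the off-forward analogue of the Nachtmann shift [2]. The poles in Eq. (34) are distributions of fixed order, to be integrated with sufficiently smooth DDs. In the twist expansion their order grows with every step.

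The Fourier harmonics of the cross section, for all beam and target polarizations, now follow without any expansion. One converts Eq. (34) to the helicity basis of the target rest frame by the exact linear relations of Refs. [6, 9], and inserts the result in the formulae of Ref. [11].

## 5 Properties of the resummed amplitudes

### 5.1 Partial waves

Equation (29) is diagonal in the $t$-channel angular momentum $J=0,\dots,N$, which is commonly used to parametrize conformal moments [16]. The relations below are polynomial in $\Delta$, so we may derive them for $t>0$ in the rest frame of $\Delta$.

The spin-$J$ part of $O_N$ is a superposition of $(y^0+{\bf e}\cdot{\bf y})^N$ over unit vectors ${\bf e}$, weighted with a spherical harmonic of degree $J$. Along $y=n+u\Delta/s$ the vector ${\bf y}$ is constant. The dependence on $u$ is then proportional to $\int_0^1dv\,P_J(2v-1)(v+ua)^N$. Using $\int_0^1dv\,P_J(2v-1)v^i=i!^2/[(i-J)!\,(i+J+1)!]$, we obtain

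$$
\Big(\frac{\Delta\cdot\partial}s\Big)^m\to(-a)^m\,\frac{(J-N)_m(-J-N-1)_m}{(-N)_m}.
$$

This factor does not depend on the direction of $n$, so it applies to all three helicity amplitudes. Inserting it in Eq. (22) gives $R=\sum_j(-a)^jr_j$, where

$$
r_j={}_3F_2\Big({J-N,\;-J-N-1,\;-j\atop-N,\;-N-j}\Big|\,1\Big).
$$

This terminating series is balanced, and the Pfaff–Saalschütz formula yields

$$
r_j=\prod_{i=J+1}^N\frac{i-j}{i+j},\qquad \Omega_j=\tfrac12(-a)^j\,(r_j-r_{j-1}).\tag{35}
$$

The correction of any twist to any partial wave is thus an explicit rational number. The leading wave, $J=N$, has $\Omega=0$, and its twist expansion terminates.

### 5.2 Comparison with twist-six results

With Eq. (35), the operators acting on $(\varepsilon\cdot\partial)^hO_N$ in Eq. (29) expand as

$$
\begin{aligned}
h=0:\quad&1+a-\frac a2\Big(1+\frac2{\cal N}\Big)(1-r_1)+\kappa_Na^2(1-4r_1+3r_2)-3\kappa_Na^3(r_1-3r_2+2r_3)+\dots,\\
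h=1:\quad&\frac1{\cal N}-\kappa_Na(1-r_1)+\frac32\kappa_Na^2(r_1-r_2)+\dots,\\
h=2:\quad&\kappa_N\Big[1+\frac a2(1-r_1)-\frac{a^2}2(r_1-r_2)+\dots\Big].
\end{aligned}\tag{36}
$$

Here $r_1={\cal J}/{\cal N}$ with ${\cal J}=J(J+1)$, and $r_2=r_1({\cal J}-2)/({\cal N}-2)$ for $N\ge2$. The last term displayed in each line is of twist seven or eight and is new.

The other terms can be compared with section II C of Ref. [9]. The coefficient functions there are linear combinations of a constant and five functions of $w=(x+\xi)/(2\xi)$. Their conformal moments follow from the fact that $-\partial_w^2\,w\bar w$ has eigenvalue ${\cal N}$ on $C^{3/2}_{N-1}(2w-1)$. Normalizing to $1/\bar w\to1$, one has for $N\ge2$

$$
\frac{\ln\bar w}w\to-\frac1{\cal N},\qquad \ln\bar w\to-\frac1{{\cal N}-2},\qquad \frac{{\rm Li}_2(w)-\zeta(2)}{\bar w}\to-\frac{{\cal N}+1}{{\cal N}^2},\qquad {\rm Li}_2(w)\to\frac{2({\cal N}+1)}{{\cal N}({\cal N}-2)^2}.
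$$

The differential operators of that paper are Legendre operators in $1/\xi$:

$$
D_\xi|\widehat P_\perp|^2D_\xi\to-2a{\cal J},\qquad D^2_\xi|\widehat P_\perp|^4D^2_\xi\to4a^2{\cal J}({\cal J}-2).
$$

For instance, the contribution of the GPD $E$ to the helicity-conserving amplitude of Ref. [9] becomes, relative to its leading term,

$$
1+a\frac{{\cal N}-2}{2{\cal N}}+a{\cal J}\frac{{\cal N}+2}{2{\cal N}^2}+a^2\frac{{\cal N}+2}{{\cal N}({\cal N}-2)}\Big[1-\frac{4{\cal J}}{\cal N}+\frac{3{\cal J}({\cal J}-2)}{{\cal N}({\cal N}-2)}\Big].
$$

This coincides with Eq. (36). The same substitutions reproduce the $E$ and $\widetilde E$ terms in all three amplitudes. The terms with $H+E$ and $\widetilde H$ carry the same coefficient functions. The isolated constant $3/2$ in the twist-six term with $\widetilde E$ contributes only to $N=1$, $J=0$. It corresponds to the value $r_2=-1/3$ given by Eq. (35).

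The comparison also confirms the limit taken in section 4.1. At $g=0$ exactly, Eq. (17) determines every coefficient except $f^h_{00}$ and $f^h_{10}$. These have twist six or lower, and we have just seen that they agree with the direct LO calculation.

### 5.3 Convergence of the twist expansion

Consider a fixed wave with $N\ge2$ and $J<N$, at fixed $\xi$ and $t$. In each amplitude to which it contributes, the coefficient of $(-a)^j$ for $j\ge2$ is a rational function of $j$. It is not identically zero, since by Eq. (35) it has a pole at $j=-N$. The radius of convergence in $a$ is therefore exactly one. The expansion in $1/({\cal Q}^2+t)$ used in Ref. [9] converges for $-t<{\cal Q}^2/2$ and diverges for $-t>{\cal Q}^2/2$.

This divergence does not reflect a physical singularity. The integral (21) is analytic in $a$ outside $(-\infty,-1]$, so it is regular in the whole range $0\le-t<{\cal Q}^2$. The variable $-t/{\cal Q}^2=a/(1+a)$ maps the cut onto the real axis beyond 1. Consequently the expansion in $1/{\cal Q}^2$ converges for all $|t|<{\cal Q}^2$.

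As an example, take $N=2$, $J=0$. This wave contains the first Gegenbauer coefficient of the D-term, whose twist-four corrections matter for the extraction of pressure distributions [17]. Here $r_j=1+6/(j+1)-12/(j+2)$, so that $\Omega=3(1+a)[(2+a)\ln(1+a)-2a]/a^2$. The twist-two amplitude is multiplied by

$$
a-1-\frac4a+\frac{4(1+a)}{a^2}\ln(1+a)=1+\frac a3+\frac{a^2}3-\frac{a^3}5+\dots\tag{37}
$$

At $-t={\cal Q}^2/2$ this equals $8\ln2-4\approx1.55$. The twist-four and twist-six approximations give $4/3$ and $5/3$.

## 6 Summary and conclusions

We have summed the kinematic power corrections to all DVCS helicity amplitudes. At LO the result is Eq. (29) for the conformal moments of any target, or Eq. (34) for the double distributions of the nucleon. It contains the Wandzura–Wilczek part of the twist-three analysis of Ref. [3], and the results of Refs. [6, 8, 9], as its first terms. Together with Ref. [11], it gives the leptoproduction cross section without any expansion in $t$ or in the target mass.

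Dynamical quark-gluon correlations and gluon transversity belong to other conformal multiplets and are not included. The statements on convergence concern individual partial waves. Whether the twist expansion of the full amplitude converges at $|\xi|<1$ depends in addition on the smoothness of the GPDs; Eq. (34) does not rely on that expansion.

The solution (18) holds at nonzero anomalous dimension. Up to terms proportional to the QCD $\beta$-function, radiative corrections to the whole tower therefore require only the anomalous dimensions and the three numbers $f^h_{00}$ for each operator. We have determined these numbers at LO. Their calculation at the next order would extend the resummation to that accuracy.
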